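\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of Shlyakhtenko's Free Entropy Dimension Inequality for Crossed Products by Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shlyakhtenko's approximate Schreier inequality for the non-microstates free entropy dimension of generators of $M\subset M\rtimes G$. Once semicircular noise is replaced by creation operators, the inequality follows from one average over $G$ and a version of Littlewood's subordination principle. The finite group $G$ need not be abelian, the action need not be outer, and $M$ need not be a factor.
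\end{abstract}

\maketitle

\section{Introduction.}

By Schreier's formula, passing to a subgroup of index $n$ in a free group multiplies the quantity ``rank minus one'' by $n$. It is natural to look for the same rule for subfactors, with the Jones index \cite{Jon83} in place of $n$ and free entropy dimension in place of rank. In view of the recent isomorphism of the free group factors \cite{Ope26}, such a rule has to refer to specified generators.

Shlyakhtenko \cite[Theorem 3]{Shl23} treated the inclusion $M\subset M\rtimes_\alpha G$ given by a properly outer action of a finite abelian group on a II$_1$ factor. Let $Y$ be the generating set of $M$ recalled in \S\ref{subsec:gen}, and let $u=(u_g)_{g\in G}$ be the canonical unitaries. His theorem says that for every $\epsilon>0$ there is a $\lambda>0$ with
\begin{equation}\label{eq:intro}
\delta^\star(\lambda Y\cup u)-1\le|G|^{-1}\bigl(\delta^\star(Y)-1\bigr)+\epsilon,
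\end{equation}
where $\delta^\star$ is the non-microstates free entropy dimension. Garcia Guinto \cite{GG23} later found exact Schreier formulas for invariants defined by spaces of derivations: the free Stein dimension and, for abelian $G$, the invariant $\Delta$ of \cite{CS05}. These recover the consequences of \eqref{eq:intro} for the microstates dimension $\delta_0$. They do not give \eqref{eq:intro} itself, since $\Delta$ is only an upper bound for $\delta^\star$.

We prove \eqref{eq:intro} by a short argument that works for all finite groups. The quantity $\delta^\star(Y)$ measures how well $Y$ can be recovered after adding free noise of small variance $t$. Averaging over conjugation by the $u_g$, with suitable coefficients, fixes $Y$ and divides the variance by $|G|$. This accounts for the factor $|G|^{-1}$. The difficulty is that the $u_g$ are noisy too, so the average contains an error that is not free from $Y$. We show that creation operators may be used as the noise (Lemma \ref{lem:fock}), and that in this model only the size of the noise matters for an upper bound, so that freeness is not needed (Lemma \ref{lem:sub}). The error is then handled by the triangle inequality. This replaces the decomposition of conjugate variables along the characters of $G$ in \cite{Shl23} and the separate estimates of the components. It also avoids a problem with a constant in that argument; see Remark \ref{rem:constant}. The proof quotes only two standard facts: Voiculescu's formula for conjugate variables and the Fock space model of a semicircular family.

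The use of averaging over $G$, and of a small $\lambda$ to suppress the noise on $u$, comes from \cite{Shl23}. Reading $\delta^\star$ as an estimation error parallels the MMSE dimension of Wu and Verd\'u \cite{WV11}; see \cite{FNS24} for free denoising. Lemma \ref{lem:fock} is a form of Wick ordering, as in the chaos decomposition of \cite{BS98}; related expansions are used to bound free Fisher information in \cite{Jek26}. Lemma \ref{lem:sub} adapts the classical inductive proof of Littlewood's subordination principle \cite{Lit25}, a principle that Popescu \cite{Pop11} extended to the full Fock space. Lemma \ref{lem:group} is a known special case of \cite{CS05,MS05}, and we include a proof by the method of linearized relations of \cite{CS05}.

\section{Bounds on non-microstates free entropy dimension.}

All families of operators below are finite. A family of non-self-adjoint generators stands for the list of its real and imaginary parts, which agrees with the convention for $\delta^\star$ in \cite{Shl23}.

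\subsection{Covariant generators for crossed products.}\label{subsec:gen}

Let $\alpha$ be a trace-preserving action of a group $G$ of order $n$ on a tracial von Neumann algebra $(M,\tau)$. Put $N=M\rtimes_\alpha G$. The canonical unitaries satisfy
\begin{equation}\label{eq:trace}
\tau(u_g^*au_{g'})=\delta_{g,g'}\tau(a),\qquad a\in M.
\end{equation}
Call a family $Y=(Y_i)_{i\in I}$ of self-adjoint elements of $M$ \emph{covariant} if for each $g\in G$ there is a real orthogonal matrix $\pi(g)$ such that
\begin{equation}\label{eq:cov}
Y_i=\sum_{j\in I}\pi_{ij}(g)\,u_gY_ju_g^*,\qquad i\in I.
\end{equation}

In \cite{Shl23}, $G$ is abelian and acts properly outerly on a II$_1$ factor, and
\begin{equation}\label{eq:special}
Y=(X_1,\dots,X_d)\cup(\hat u_h)_{h\in\hat G}.
\end{equation}
Here the $X_j$ are arbitrary generators of $M^G$, and the $\hat u_h$ are the canonical unitaries of $M\cong M^G\rtimes\hat G$. Thus $\alpha_g(X_j)=X_j$ and $\alpha_g(\hat u_h)=\langle g,h\rangle\hat u_h$. Multiplying an operator by a scalar of modulus one rotates its real and imaginary parts, so \eqref{eq:special} is covariant. For general $G$, the translates $(\alpha_g(x_k))_{g,k}$ of any self-adjoint generators $x_k$ of $M$ form a covariant family, with $\pi(g)$ a permutation matrix.

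\subsection{The dimension $\delta^\star$ and creation operators.}

Let $Z=(Z_i)_{i\in I}$ be self-adjoint elements of $N$, and let $S=(S_i)_{i\in I}$ be a standard free semicircular family, free from $N$. Let $E_t$ be the conditional expectation onto $W^*(Z+\sqrt tS)$. By \cite[Corollary 3.9]{Voi98a}, the conjugate variables of $Z+\sqrt tS$ are $t^{-1/2}E_t(S_i)$. The free Fisher information $\Phi^*$ is the sum of their squared $L^2$-norms, so
\begin{equation}\label{eq:D}
D_Z(t):=|I|-t\,\Phi^*(Z+\sqrt tS)=\sum_{i\in I}\|S_i-E_t(S_i)\|_2^2.
\end{equation}
In particular $0\le D_Z\le|I|$ and $D_{\lambda Z}(t)=D_Z(t/\lambda^2)$ for $\lambda>0$. Set
\[
\delta^\star(Z)=\liminf_{t\to0}D_Z(t),\qquad\bar\delta^\star(Z)=\limsup_{t\to0}D_Z(t).
\]
The first is the definition used in \cite{Shl23}, and the second is that of \cite{CS05}. Our proof applies to both.

Fix a finite set $J\supset I$, let $(e_j)$ be the standard basis of $\mathbb C^J$, and form the Fock space
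\[
\mathcal F=L^2(N)\oplus\mathcal F_+,\qquad
\mathcal F_+=\bigoplus_{m\ge1}\bigl(L^2(N)\otimes\mathbb C^J\bigr)^{\otimes m}\otimes L^2(N),
\]
with vacuum vector $\Omega=1\in L^2(N)$. Let $N$ act by left multiplication on the first tensor factor, and put $\ell_j\xi=1\otimes e_j\otimes\xi$. Then
\begin{equation}\label{eq:ell}
\ell_j^*a\ell_k=\delta_{j,k}\tau(a),\qquad\ell_j^*a\Omega=0,\qquad a\in N.
\end{equation}
In the vacuum state, the operators $\ell_j+\ell_j^*$ form a standard free semicircular family, free from $N$ \cite{Shl98}. We take these as the $S_j$. Then $\|x\|_2=\|x\Omega\|$ for $x$ in the algebra generated by $N$ and $S$.

We use one algebraic identity. For each noncommutative polynomial $P$ there are finitely many $L^2$-orthonormal elements $a_r$ of the unital algebra generated by $Z$, and polynomials $P_{ri}$ of lower degree than $P$, such that
\begin{equation}\label{eq:expand}
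P(Z+R)=P(Z)+\sum_{r,i}a_rR_i\,P_{ri}(Z+R)
\end{equation}
for \emph{every} family $R=(R_i)_{i\in I}$ in $B(\mathcal F)$. To see this, multiply out each monomial and group the terms by the position of the leftmost factor from $R$. Then expand the words in $Z$ that precede this factor in an orthonormal basis of their span. For constant $P$ the sum is empty.

Write $\ell=(\ell_i)_{i\in I}$ and $H_t(Z)=\{P(Z+\sqrt t\ell)\Omega:P\text{ a polynomial}\}$. No adjoints occur in this definition.

\begin{lem}\label{lem:fock}
For every $t>0$,
\[
D_Z(t)=\sum_{i\in I}\dist\bigl(\ell_i\Omega,H_t(Z)\bigr)^2=\frac1t\sum_{i\in I}\dist\bigl(Z_i\Omega,H_t(Z)\bigr)^2.
\]
\end{lem}

\begin{proof}
Let $V_m=\{P(Z+\sqrt t\ell)\Omega:\deg P\le m\}$ and $V_{-1}=0$. By \eqref{eq:expand} with $R=\sqrt t\ell$ and by \eqref{eq:ell}, we have $\ell_i^*V_m\subset V_{m-1}$. Since $Z_i+\sqrt tS_i=(Z_i+\sqrt t\ell_i)+\sqrt t\ell_i^*$, induction on the length of a monomial gives
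\[
P(Z+\sqrt tS)\Omega-P(Z+\sqrt t\ell)\Omega\in V_{m-1},\qquad\deg P\le m.
\]
Hence $V_m=\{P(Z+\sqrt tS)\Omega:\deg P\le m\}$, by induction on $m$. As $S_i\Omega=\ell_i\Omega$, the first equality is now \eqref{eq:D}. The second holds because $Z_i\Omega+\sqrt t\ell_i\Omega\in H_t(Z)$.
\end{proof}

For a family $R=(R_i)_{i\in I}$ in $B(\mathcal F)$, let $[R]\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:norm}
\Bigl\|\sum_{r,i}a_rR_i\xi_{ri}\Bigr\|^2\le[R]^2\sum_{r,i}\|\xi_{ri}\|^2
\end{equation}
for all $L^2$-orthonormal families $(a_r)$ in $M$ and all $\xi_{ri}\in\mathcal F$. Note that the $a_r$ are taken from $M$ only. The quantity $[R]$ is homogeneous and satisfies the triangle inequality. We need two examples.
\begin{enumerate}
\item[(a)] If $R_i^*aR_j=\delta_{i,j}\tau(a)$ for all $a\in M$, then $[R]=1$ and \eqref{eq:norm} is an equality.
\item[(b)] If the only nonzero entry of $R$ is $b\ell_kT$, with $b\in N$, $k\in J$ and $T\in B(\mathcal F)$, then $[R]\le\|b\|\|T\|$. Indeed, $\sum_ra_rb\ell_kT\xi_r=\sum_ra_rb\otimes e_k\otimes T\xi_r$, and right multiplication by $b$ has norm $\|b\|$ on $L^2(N)$.
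\end{enumerate}

\begin{lem}\label{lem:sub}
Suppose that the $Z_i$ belong to $M$, that the $R_i$ have range in $\mathcal F_+$, and that $[R]^2\le s$. Then for every polynomial $P$ and every $b\in M$,
\[
\|P(Z+R)\Omega-b\Omega\|\le\|P(Z+\sqrt s\ell)\Omega-b\Omega\|.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:expand} to $\Omega$. The first term lies in $L^2(N)$ and the sum lies in $\mathcal F_+$, so
\[
\|P(Z+R)\Omega-b\Omega\|^2\le\|P(Z)-b\|_2^2+s\sum_{r,i}\|P_{ri}(Z+R)\Omega\|^2.
\]
By (a), this is an equality when $R=\sqrt s\ell$. The lemma follows by induction on $\deg P$, applying the inductive hypothesis to each $P_{ri}$ with $b=0$.
\end{proof}

\subsection{The inequality.}

Let $U=(U_k)_{k\in K}$, $K=G\times\{1,2\}$, be the list of real and imaginary parts of $u$, so that $u_g=U_{g,1}+\sqrt{-1}\,U_{g,2}$. From now on $J=I\sqcup K$, and $U$ is perturbed by the operators $(\ell_k)_{k\in K}$.

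\begin{lem}\label{lem:group}
$\bar\delta^\star(U)\le1-1/n$.
\end{lem}

\begin{proof}
Let $B=\operatorname{span}\{u_g:g\in G\}$, and consider the $B$-bimodule $V=B\otimes\mathbb C^K\otimes B\subset\mathcal F$. Define $\partial P\in V$ by
\[
P(U+\sqrt t\ell)\Omega=P(U)\Omega+\sqrt t\,\partial P+O(t).
\]
The map $\partial$ obeys the Leibniz rule, so $W=\{\partial P:P(U)=0\}$ is a sub-bimodule. Each element of $W$ is the limit as $t\to0$ of vectors $t^{-1/2}P(U+\sqrt t\ell)\Omega\in H_t(U)$. The vectors $u_g\otimes e_k\otimes u_h$ form an orthonormal basis of $V$, so Lemma \ref{lem:fock} gives
\[
\bar\delta^\star(U)\le\sum_k\dist(1\otimes e_k\otimes1,W)^2
=\frac1{n^2}\sum_{g,k,h}\dist(u_g\otimes e_k\otimes u_h,W)^2=\frac{\dim(V/W)}{n^2}.
\]
The formula $\theta(P(U))=\partial P+W$ defines a derivation $\theta:B\to V/W$ whose range generates $V/W$ as a bimodule. Since $a\,\theta(b)=\theta(ab)-\theta(a)b$ and $\theta(1)=0$, the $n(n-1)$ vectors $\theta(u_g)u_h$ with $g\ne e$ span $V/W$.
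\end{proof}

\begin{thm}\label{thm:main}
Let a finite group $G$ act on a tracial von Neumann algebra $M$, preserving the trace, and let $Y$ be a covariant family in $M$. There is a constant $C$ such that for all $0<\lambda\le1$,
\[
\delta^\star(\lambda Y\cup u)-1\le|G|^{-1}\bigl(\delta^\star(Y)-1\bigr)+C\lambda.
\]
The same holds with $\bar\delta^\star$ on both sides. In particular, given $\epsilon>0$, the generators \eqref{eq:special} satisfy \eqref{eq:intro} for all sufficiently small $\lambda$.
\end{thm}

\begin{proof}
Let $Z=\lambda Y\cup U$ and $0<\sqrt t\le\lambda$. Put $\ell'_g=\ell_{g,1}+\sqrt{-1}\,\ell_{g,2}$. The operators
\[
y_j=\lambda Y_j+\sqrt t\ell_j,\qquad v_g=u_g+\sqrt t\ell'_g,\qquad
Y_i'=\frac1n\sum_{g\in G}\sum_{j\in I}\pi_{ij}(g)\,v_gy_jv_{g^{-1}}
\]
are polynomials in $Z+\sqrt t\ell$. Thus $P(Y')\Omega\in H_t(Z)$ for every $P$. Multiplying out and using \eqref{eq:cov}, we get $Y'=\lambda Y+R$ with $R=\sqrt t\,(n^{-1/2}L+F)$, where
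\begin{align*}
L_i&=n^{-1/2}\sum_{g,j}\pi_{ij}(g)\,u_g\ell_ju_g^*,\\
F_i&=n^{-1}\sum_{g,j}\pi_{ij}(g)\bigl(\ell'_gy_jv_{g^{-1}}+\lambda u_gY_j\ell'_{g^{-1}}+\sqrt t\,u_g\ell_j\ell'_{g^{-1}}\bigr).
\end{align*}
The operators $L_i$ and $F_i$ have range in $\mathcal F_+$. For $a\in M$, \eqref{eq:ell}, \eqref{eq:trace} and the orthogonality of $\pi(g)$ give
\[
L_i^*aL_{i'}=\frac1n\sum_{g,g',j}\pi_{ij}(g)\pi_{i'j}(g')\,\tau(u_g^*au_{g'})\,u_gu_{g'}^*=\delta_{i,i'}\tau(a).
\]
So $[L]=1$ by (a). Also $\|y_j\|\le\lambda(\|Y_j\|+1)$, $\|\ell_g'\|\le2$ and $\|v_g\|\le3$. Applying (b) to each term of $F$ therefore gives $[F]\le c\lambda$, with $c$ independent of $\lambda$ and $t$. Hence
\[
[R]^2\le\kappa t,\qquad\kappa=(n^{-1/2}+c\lambda)^2.
\]

Lemma \ref{lem:sub}, applied to the family $\lambda Y$ with $b=\lambda Y_i$ and $s=\kappa t$, shows that
\[
\dist\bigl(\lambda Y_i\Omega,H_t(Z)\bigr)\le\inf_P\|P(Y')\Omega-\lambda Y_i\Omega\|\le\dist\bigl(\lambda Y_i\Omega,H_{\kappa t}(\lambda Y)\bigr).
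\]
For the remaining entries of $Z$ we use $H_t(U)\subset H_t(Z)$. By Lemma \ref{lem:fock},
\begin{equation}\label{eq:finite}
D_Z(t)\le\kappa D_{\lambda Y}(\kappa t)+D_U(t)=\kappa D_Y(\kappa t/\lambda^2)+D_U(t).
\end{equation}
Let $t\to0$ with $\lambda$ fixed. By Lemma \ref{lem:group},
\[
\delta^\star(Z)\le\kappa\,\delta^\star(Y)+1-1/n,
\]
and likewise for $\bar\delta^\star$. Since $0\le D_Y\le|I|$ and $\kappa\le1/n+(2c+c^2)\lambda$, we may take $C=(2c+c^2)|I|$.
\end{proof}

\begin{rem}\label{rem:constant}
The arXiv version of \cite{Shl23} writes the circular noise $C^{(e)}_j$ as the sum of the Fourier components $\bar C^{(h)}_j$, $h\in\hat G$, of its free translates $C^{(g)}_j$. Let $E$ be the expectation onto $W^*(Y+\sqrt tC^{(e)})$. Equation (2.1) in Lemma 2 there amounts to $E(\bar C_j^{(h)})=n^{-1/2}E(C_j^{(e)})$ for every $h$. The constant should be $n^{-1}$, because $E(C_j^{(g)})=0$ for $g\ne e$. With this correction, the step that uses the lemma yields a factor $n^{-2}$ in front of the Fisher information of the perturbed $Y$, where $n^{-1}$ is needed. Theorem \ref{thm:main} shows that the theorem stated there is nevertheless correct. Our estimate \eqref{eq:finite} differs in that it compares $Z$ at time $t$ with $\lambda Y$ at the earlier time $\kappa t\approx t/n$.
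\end{rem}

\section{An Application.}

As in \cite[Corollary 5]{Shl23}, the inequality bounds the microstates dimension $\delta_0$. For abelian groups, the bound given there was already sharpened in \cite{GG23} by means of $\Delta$.

\begin{cor}
In the setting of Theorem \ref{thm:main},
\[
\delta_0(Y\cup u)\le1+|G|^{-1}\bigl(\bar\delta^\star(Y)-1\bigr).
\]
In particular, the generators \eqref{eq:special} satisfy $\delta_0(Y\cup u)\le1+2d\,|G|^{-1}$.
\end{cor}

\begin{proof}
The number $\delta_0$ depends only on the unital $*$-algebra generated by its argument \cite{Voi98b}. Moreover $\delta_0\le\bar\delta^\star$, by \cite{BCG03} and \cite[Section 4]{CS05}. So $\delta_0(Y\cup u)\le\bar\delta^\star(\lambda Y\cup u)$ for every $\lambda>0$, and we let $\lambda\to0$ in Theorem \ref{thm:main}. By \eqref{eq:D}, $\bar\delta^\star$ is subadditive under unions. For the generators \eqref{eq:special}, Lemma \ref{lem:group} applied to $\hat G$ thus gives $\bar\delta^\star(Y)\le2d+1$.
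\end{proof}

\end{document}
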